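\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
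\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Isolated singularities in every dimension]{Isolated singularities of the Lorentzian prescribed mean curvature equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prescribed mean curvature, spacelike hypersurface, isolated singularity, degenerate elliptic equation, Born--Infeld equation}
\subjclass[2020]{35J93, 35J70, 53C42, 53C50}

\begin{abstract}
For every $n\geq 2$ and every real analytic mean curvature function, we show that the non-removable isolated singularities of the prescribed mean curvature equation in Minkowski space $\LL^{n+1}$ are in bijection with the nowhere vanishing real analytic functions on $\Sp$. For $n=2$ this proves a conjecture of G\'alvez, Jim\'enez and Mira. The same classification holds for conelike singularities in any real analytic Lorentzian manifold.
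\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quasilinear equation
\begin{equation}\label{maineq}
\cM u:=\dv\left(\frac{Du}{\sqrt{1-|Du|^2}}\right)=n\,\cH(x,u),\qquad x\in\R^n,\quad n\geq 2,
\end{equation}
where $\cH$ is a smooth (that is, $C^\infty$) function near the origin of $\R^{n+1}$. A solution is \emph{elliptic} if $|Du|<1$. Its graph $z=u(x)$ is then a spacelike hypersurface of mean curvature $\cH$ in Minkowski space $\LL^{n+1}=(\R^{n+1},dx^2-dz^2)$. The same operator governs the electrostatic potential in Born--Infeld theory, where isolated singularities represent point charges.

We consider elliptic $C^2$ solutions on a punctured ball $0<|x|<\rho$. They are Lipschitz, so they have a limit at the puncture, which we normalize to $u(0)=0$. The singularity is \emph{removable} if this extension is $C^2$. We work with germs at the origin, and we write $x=r\theta$ with $r=|x|$ and $\theta\in\Sp$.

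Ecker \cite{Ec}, for $\cH=0$, and Bartnik \cite{Ba3} showed that the graph is asymptotic to the light cone at a non-removable singularity. The problem is thus to understand how a solution separates from the cone. For $n=2$ and constant $\cH$ this can be studied by complex analysis; see \cite{Ko,Kl,FLS,Br}. For $\cH=0$ and any $n$, Klyachin and Miklyukov \cite{KM1,KM2} estimated the deviation from the cone. Solutions with prescribed point charges are constructed in \cite{BIMM,CWZ} and in the works cited there.

The closest result to ours is due to G\'alvez, Jim\'enez and Mira \cite{GJM}. They take $n=2$ and $\cH$ real analytic and positive, and they consider the non-removable singularities around which $\det D^2u$ does not vanish. They prove that these correspond bijectively to the nowhere vanishing real analytic functions on the circle, and they conjecture that the hypothesis on the Hessian is superfluous.

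Our main theorem removes the hypothesis on the Hessian, the sign condition on $\cH$ and the restriction on the dimension.

\begin{theorem}\label{main1}
Let $n\geq 2$, and let $\cH$ be real analytic near the origin of $\LL^{n+1}$. Let $\cA_1$ be the set of germs of elliptic solutions to \eqref{maineq} with a non-removable isolated singularity at the origin and $u(0)=0$. Let $\cA_2$ be the set of real analytic functions $\Sp\to\R\setminus\{0\}$.

For every $u\in\cA_1$ the limit
\begin{equation}\label{flux}
A(\theta)=\lim_{r\to 0}\frac{r^{n-1}u_r}{\sqrt{1-|Du|^2}}(r\theta)
\end{equation}
exists, and $u\mapsto A$ is a bijection from $\cA_1$ onto $\cA_2$. Moreover, $u(r\theta)$ is a real analytic function of $(r,\theta)$ up to $r=0$, and
\begin{equation}\label{expansion}
u(r\theta)=\sgn(A)\left(r-\frac{r^{2n-1}}{2(2n-1)A(\theta)^2}+O(r^{2n+1})\right).
\end{equation}
\end{theorem}

The function $A$ is the angular density of the flux, or charge, carried by the singularity. For $n=2$ it is the invariant used in \cite{GJM} (Remark \ref{same}). In that dimension we also find that $\det D^2u\to-A^{-2}$, and that the Gaussian curvature blows up like $A^2r^{-4}$ (Corollary \ref{hessian}). For $n\geq3$ we know of no earlier classification, even when $\cH=0$.

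Theorem \ref{main1} will follow from a more general statement, Theorem \ref{main2}. There the classification is proved for conelike singularities in any real analytic Lorentzian manifold. If the metric and $\cH$ are only smooth, the solution is still smooth in polar coordinates and determined by $A$, and the functions $A$ that occur are dense among the smooth nowhere vanishing ones. Analyticity cannot be dropped from Theorem \ref{main1} (Remark \ref{sharp}).

The proof in \cite{GJM} relies on conformal parameters, which are not available for $n\geq 3$. We take instead as unknown the quotient
\[
a=\frac{r^2-u^2}{r^{2n}}.
\]
Barriers show that $a$ lies between two positive constants. The key observation is that $-\log a$, slightly bent, is a time function with uniform geometry once the ambient metric is suitably rescaled. Bartnik's gradient estimate \cite{Ba1,Ba2} then makes the equation for $a$ uniformly elliptic on boxes of radial size $r$ and angular size $r^{n-1}$. From that point on, $r=0$ behaves like the ideal boundary of hyperbolic space. We prove tangential regularity before normal regularity, as is done for minimal graphs in that space \cite{HJ1,HJ2}. Tangential analyticity comes from the parameter trick (see \cite{An}) applied to rotations. Uniqueness comes from a Carleman estimate in the spirit of \cite{Ma}, and existence from a Cauchy problem of Fuchsian type (see \cite{GeTa}).

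Section \ref{sec:pre} derives the equation for $a$. Section \ref{sec:rem} recalls, with a proof, that a non-removable singularity in $\LL^{n+1}$ is conelike. Section \ref{sec:nonr} contains the estimates, the regularity and the uniqueness of conelike singularities, and Section \ref{sec:exis} their construction. In Section \ref{sec:class} we deduce the classification and some consequences.

\section{Hypersurfaces of prescribed mean curvature near a light cone}\label{sec:pre}

Let $(M,g)$ be a smooth Lorentzian manifold of dimension $n+1\geq3$, and let $\cH$ be a smooth function near $p_0\in M$. We fix normal coordinates $(x,z)$ centered at $p_0$, with $g=dx^2-dz^2$ at $p_0$, and we orient time by $\partial_z$. The mean curvature $H$ of a spacelike hypersurface is given by $nH=\dv N$, where $N$ is the future unit normal. By \emph{the analytic case} we mean that $g$ and $\cH$ are real analytic. In that case, all coefficients called smooth in this section are real analytic.

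\begin{definition}
A \emph{conelike singularity} at $p_0$ is a $C^2$ spacelike graph $z=u(x)$, $0<|x|<\rho$, with mean curvature $\cH$, such that $|u(x)|/|x|\to1$ as $x\to0$.
\end{definition}

By elliptic regularity, $u$ is smooth for $x\neq 0$, and real analytic there in the analytic case. Since $n\geq 2$, the quotient $u/r$ tends to $1$ or to $-1$. Replacing $z$ by $-z$ and $\cH$ by $-\cH$ interchanges the two possibilities, so it is enough to study the first one.

Put
\[
s=\log r,\qquad t=r^{n-1},\qquad f=r^2-z^2,\qquad \sigma=f/r^2 .
\]
On the region $z>0$, $|\sigma|<1/2$, we have $(x,z)=r(\theta,\sqrt{1-\sigma})$, and we use $(s,\theta,f)$ as coordinates. By the Gauss lemma, $\grad f$ is twice the position vector. Hence
\begin{equation}\label{gauss}
g^{-1}(df,df)=4f,\qquad g^{-1}(df,ds)=2,\qquad g^{-1}(df,d\theta)=0 .
\end{equation}
Write $\Gamma=r^{-2}\gamma$ for the $(s,\theta)$-block of $g^{-1}$, and $\frac12r^{n-1}m\,ds\,d\theta\,df$ for the volume element. Since $g-(dx^2-dz^2)$ vanishes to second order at $p_0$,
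\begin{equation}\label{gamma}
\gamma=\gamma_0+r^2\gamma_1,\qquad m=(1-\sigma)^{-1/2}+r^2m_1 .
\end{equation}
Here $\gamma_0$ is the inverse of the product metric of $\R\times\Sp$, and $\gamma_1,m_1$ are smooth in $(r,\theta,\sigma)$ up to $r=0$. They vanish in $\LL^{n+1}$. We only use radii $r<r_*$, with $r_*\leq 1$ so small that $\gamma$ is positive definite. We denote by $\nabla$ the connection of $\Sp$, by $\bar\nabla$ the product connection in $(s,\theta,f)$, and by a colon the full contraction of two tensors.

Consider a hypersurface $f=F(s,\theta)$, and set
\begin{gather*}
V=\grad(f-F)=(4f-2F_s)\partial_f+Z,\qquad Z=2\partial_s-\Gamma(dF,\cdot),\\
Q=-g(V,V)=4(F_s-f)-\Gamma(dF,dF).
\end{gather*}
The hypersurface is spacelike exactly when $Q>0$ along it. Then $N=V/\sqrt Q$, so that $nHQ^{3/2}=Q\dv V-\frac12V(Q)$. Differentiating, we find
\begin{align*}
\dv V&=2n+2-\Gamma:\bar\nabla^2F-\mathsf c,\\
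\tfrac12V(Q)&=\bar\nabla^2F(Z,Z)+4F_s-8f+r^{-2}\,\mathsf b(dF,dF),
\end{align*}
where
\[
\mathsf b=-\tfrac12r^2\bar\nabla_V\Gamma,\qquad
\mathsf c=(\bar\nabla_i\Gamma^{ij})F_j+(n-1)\Gamma(ds,dF)-V(\log m).
\]
Along the hypersurface put $v=r^{-2}F$, $\omega=r^{-2}dF=dv+2v\,ds$, $\Omega=r^{-2}\bar\nabla^2F$ and
\begin{equation}\label{q}
q=r^{-2}Q=4(v_s+v)-\gamma(\omega,\omega).
\end{equation}
Then $Z=2\partial_s-\gamma(\omega,\cdot)$, and the equation $H=\cH$ becomes
\begin{equation}\label{eqv}
\cQ[v]:=(Z\otimes Z+q\gamma):\Omega+4v_s-(2n+2)q+\mathsf b(\omega,\omega)+q\,\mathsf c+n\cH rq^{3/2}=0 .
\end{equation}
We have $V(r)=rZ^s$ and $V(\sigma)=-2v_s-2vZ^s$. So \eqref{gamma} shows that $\mathsf b$ and $\mathsf c$ are smooth functions of $(r,\theta,v,\omega)$, and that $\mathsf b-2\gamma_0$ and $\mathsf c$ are sums of smooth multiples of $r^2$, of $v$ and of the components of $\omega$. In particular, if $q>0$ and $\cN:=|v|+|\omega|+|\Omega|\leq 1/4$, then
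\begin{equation}\label{approx}
\cQ[v]=4L_0v+O\big((r+\cN)\cN\big),\qquad L_0=(\partial_s+1)(\partial_s-2n+2).
\end{equation}

Finally, write $v=t^2a$, that is, $F=r^{2n}a$, and introduce the scaled derivatives
\[
\xi=t\nabla a,\qquad \cD a=(a_s,\xi),\qquad \cD^2a=(a_{ss},\,t\nabla a_s,\,t^2\nabla^2a).
\]
Then $\omega=t\zeta$ and $q=t^2E$, where
\[
\zeta=t(2na+a_s)\,ds+\xi,\qquad E=4\big((2n-1)a+a_s\big)-\gamma(\zeta,\zeta).
\]
Let $\cU$ be the set of values $(r,\theta,a,\cD a)$ with $0\leq r<r_*$, $|t^2a|<1/2$ and $E>0$. Note that $r=0$ is allowed.

\begin{lemma}\label{forms}
For spacelike hypersurfaces, \eqref{eqv} is equivalent to each of the equations
\begin{gather}
\cF[a]:=\cP:\cD^2a+(2n-1)a_s-\tfrac{3n-2}{2}|\xi|^2+r\cR=0,\label{eqa}\\
a_{ss}+(2n-1)a_s=r^2\,G(r,\theta,a,a_s,\nabla a,\nabla a_s,\nabla^2a).\label{fuchs}
\end{gather}
Here $\cP$ and $\cR$ are smooth functions of $(r,\theta,a,\cD a)\in\cU$, and $G$ is smooth wherever $(r,\theta,a,a_s,t\nabla a)\in\cU$. The matrix $\cP$ is positive definite and $\cP^{ss}=1$. At $r=0$ its quadratic form is
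\begin{equation}\label{symbol}
(\eta_0,\eta')\mapsto(\eta_0-\tfrac12\xi\cdot\eta')^2+\tfrac14E|\eta'|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The radial, mixed and angular blocks of $\Omega$ are
\[
t^2(\partial_s+2n)^2a,\qquad t(2n\xi+t\nabla a_s),\qquad t^2\nabla^2a,
\]
and $Z=2\partial_s-t\gamma(\zeta,\cdot)$. Hence $t^{-2}\cQ$ is affine in $\cD^2a$, with coefficients smooth on $\cU$. At $r=0$ we have $E=4((2n-1)a+a_s)-|\xi|^2$, and $t^{-2}\cQ$ equals
\begin{multline*}
4(\partial_s+2n)^2a-4\xi\cdot(2n\xi+t\nabla a_s)+(\xi\otimes\xi+E\,I):t^2\nabla^2a\\
+4\big((2n-2)a+a_s\big)-(2n+2)E+2|\xi|^2 .
\end{multline*}
The terms without $\cD^2a$ add up to $4(2n-1)a_s-(6n-4)|\xi|^2$. Dividing $t^{-2}\cQ$ by the coefficient $(Z^s)^2+q\gamma^{ss}$ of $a_{ss}$, which is positive and equals $4$ at $r=0$, gives \eqref{eqa} and \eqref{symbol}. For $r>0$, $\cP$ is positive definite because $Z\otimes Z+q\gamma$ is.

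Now use the unscaled derivatives of $a$ as variables. Then $v,\omega,\Omega,q$ are smooth multiples of $t^2$, and both $t^2$ and $rt$ are divisible by $r^2$. Since $L_0(t^2a)=t^2(a_{ss}+(2n-1)a_s)$, it follows from \eqref{eqv} that $t^{-2}\cQ-4(a_{ss}+(2n-1)a_s)$ is $r^2$ times a smooth function, affine in $a_{ss}$. Solving for $a_{ss}$ gives \eqref{fuchs}.
\end{proof}

If a formal series $a=\sum_{k\geq0}a_k(\theta)r^k$ with $a_0>0$ is inserted in \eqref{fuchs}, we get $a_1=0$ and
\begin{equation}\label{recursion}
k(k+2n-1)\,a_k=\text{coefficient of $r^{k-2}$ in }G,\qquad k\geq2 .
\end{equation}
The right-hand side only involves $a_0,\dots,a_{k-2}$ and their derivatives. So each smooth $a_0>0$ determines exactly one formal solution.

\section{Removable and conelike singularities}\label{sec:rem}

The following dichotomy is due to Ecker \cite{Ec} and Bartnik \cite{Ba3}. We include a short proof of the version that we need.

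\begin{lemma}\label{dichotomy}
An isolated singularity of an elliptic solution to \eqref{maineq} is either removable or conelike.
\end{lemma}

\begin{proof}
Let $B$ be a small ball centered at the origin. We have $|u(x)-u(y)|<|x-y|$ for distinct $x,y\in\bar B$, and $h(x)=n\cH(x,u(x))$ is Lipschitz. Bartnik and Simon \cite[Theorem 4.1]{BS} proved that, for bounded $h$ and boundary values admitting such an extension, the Dirichlet problem for $\cM\bar u=h$ has a weak solution $\bar u\in C^0(\bar B)\cap C^1(B)$ with $|D\bar u|<1$. We take $\bar u=u$ on $\partial B$. By elliptic regularity, $\bar u\in C^2(B)$.

Put $\tilde u=\bar u-\bar u(0)$. In $B\setminus\{0\}$, the difference $u-\tilde u$ solves a linear elliptic equation without zeroth order term. It vanishes at the origin and equals $\bar u(0)$ on $\partial B$. If $\bar u(0)=0$, the strong maximum principle gives $u=\bar u$, and the singularity is removable. Otherwise, after a reflection in $z$ if necessary, it gives $u>\tilde u$ in $B\setminus\{0\}$.

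Write $\cM w=P(Dw):D^2w$, $P_0=P(D\tilde u(0))$ and $d(x)=(P_0^{-1}x\cdot x)^{1/2}$. On the annulus $\delta\leq d\leq\rho'$ consider $\phi=\eta(\sqrt{\delta d}-\delta)$. It satisfies
\[
P_0:D^2\phi=\tfrac{2n-3}{4}\,\eta\,\delta^{1/2}d^{-3/2},\qquad |D\phi|\leq C\eta,\qquad \frac{|D\phi|}{d}+|D^2\phi|\leq C\,P_0:D^2\phi .
\]
Hence $\cM(\tilde u+\phi)-h\geq(1-C\eta-C\rho')\,P_0:D^2\phi>0$, once $\eta$ and $\rho'$ are fixed small enough, independently of $\delta$. For all small $\delta$ we have $\tilde u+\phi\leq u$ on the boundary of the annulus, and so also inside. Evaluating at $d=4\delta$ gives $u-\tilde u\geq\eta d/4$ near the origin.

Apply a Lorentz transformation that makes the tangent plane of $\tilde u$ at the origin horizontal. This does not affect the property of being conelike. We obtain near the origin a spacelike graph of bounded mean curvature, still denoted by $u$, with $u\geq cr$ for some $c>0$. Take $\Lambda>\sup|\cH|$ and $k>0$, and define $w(r)$ by
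\[
w(0)=0,\qquad \frac{w'}{\sqrt{1-w'^2}}=kr^{1-n}+\Lambda r .
\]
Then $\cM w=n\Lambda>\cM u$. Choosing first $\rho''$ and then $k$ small, we have $w(\rho'')\leq c\rho''$. By comparison, $w\leq u\leq r$ for $r\leq\rho''$. Since $w(r)/r\to1$, the singularity is conelike.
\end{proof}

\section{Non-removable isolated singularities}\label{sec:nonr}

Throughout this section, $\Sigma$ is a conelike singularity $z=u(x)$ in $(M,g)$ with $u/r\to1$. Thus $v=1-u^2/r^2$ solves \eqref{eqv} and tends to $0$ uniformly as $r\to0$, and $a=v/t^2$ solves \eqref{eqa}. We decrease $\rho$ whenever necessary, and we assume that $u$ is a solution beyond $r=\rho$.

\subsection{The distance to the light cone}

\begin{lemma}\label{C0}
There is $C_0\geq1$ such that $C_0^{-1}\leq a\leq C_0$ for small $r$.
\end{lemma}

\begin{proof}
Since $q>0$, \eqref{q} gives $(rv)_s>0$. As $rv\to0$, it follows that $v>0$.

Let $\eta>0$ be small, and choose $\rho\leq\eta$ with $v\leq\eta$ for $r\leq\rho$. Put $\tau=r/\rho$, $k_+=\eta$, $k_-=\frac13\min_{r=\rho}v$ and
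\[
w_\pm=k_\pm\tau^{2n-2}(2\mp\tau).
\]
It suffices to prove that $w_-\leq v\leq w_+$. These inequalities hold at $r=\rho$, and the three functions tend to $0$ as $r\to0$. So, if one of them fails, the corresponding function $\pm(v-w_\pm)$ has an interior maximum $\delta\in(0,\eta]$. At that point $w=w_\pm\pm\delta$ has the same $1$-jet as $v$, and $\pm\bar\nabla^2(w-v)\geq0$. Hence $\pm\cQ[w]\geq0$ there.

On the other hand,
\[
\pm L_0w=-2nk_\pm\tau^{2n-1}-(2n-2)\delta .
\]
For $w$ we have $\cN\leq C(k_\pm\tau^{2n-2}+\delta)$. Since $r\leq\eta\tau$ and $4n-4\geq2n-1$, the error term in \eqref{approx} is at most $C\eta(k_\pm\tau^{2n-1}+\delta)$, with $C$ independent of $\eta$. For small $\eta$ this gives $\pm\cQ[w]<0$, a contradiction.
\end{proof}

\subsection{The gradient estimate}

The \emph{chart centered at $(r_0,\theta_0)$} is the system of coordinates $(\hat s,y)\in\R\times T_{\theta_0}\Sp$ given by
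\begin{equation}\label{chart}
r=r_0e^{\hat s},\qquad \theta=\exp_{\theta_0}(t_0y),\qquad t_0=r_0^{n-1}.
\end{equation}
On $|\hat s|,|y|\leq2$, the operators $\cD,\cD^2$ and the first and second coordinate derivatives are linear combinations of each other, with coefficients bounded in every $C^k$ independently of the center.

\begin{lemma}\label{C1}
For small $\rho$, the values $(r,\theta,a,\cD a)$ with $0<r\leq\rho$ lie in a compact subset of $\cU$.
\end{lemma}

\begin{proof}
We must bound $|\cD a|$ and $1/E$ at a point $(r_0,\theta_0)$ with $r_0$ small. No constant below depends on this point.

Put $\hat g=r_0^{-2n}g$ and $\hat f=r_0^{-2n}f$, and use the coordinates $(\hat s,y,\hat f)$ given by any chart centered on the sphere $r=r_0$. Then $\sigma=t_0^2e^{-2\hat s}\hat f$. By \eqref{gauss} and \eqref{gamma}, as $r_0\to0$,
\begin{equation}\label{limit}
\hat g^{-1}\longrightarrow 4\hat f\,\partial_{\hat f}\otimes\partial_{\hat f}+2(\partial_{\hat f}\otimes\partial_{\hat s}+\partial_{\hat s}\otimes\partial_{\hat f})+e^{-2\hat s}\sum_i\partial_{y_i}\otimes\partial_{y_i}.
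\end{equation}
The convergence is smooth on compact sets and uniform with respect to the chart, and the limit is nondegenerate. The mean curvature $\hat H$ of $\Sigma$ for $\hat g$ is the restriction of $r_0^n\cH$, which is bounded in $C^1$ in these coordinates.

Let $\ell=1+2\log C_0$ and
\[
\cT=1+\log a(r_0,\theta_0)-\log\frac{f}{r^{2n}}-\frac{\hat s^2}{4\ell}.
\]
On $\Sigma$ we have $\cT\leq\ell-\hat s^2/(4\ell)$ by Lemma \ref{C0}. So $\Sigma_+=\Sigma\cap\{\cT\geq0\}$ is compact. On it $|\hat s|\leq2\ell$, and $\hat f$ lies between two positive constants. For the limit \eqref{limit}, the squared norm of $d\cT$ in this range is
\[
-\frac4{\hat f}\Big(2n-1-\frac{\hat s}{2\ell}\Big)\leq-\frac8{\hat f}.
\]
Thus $\cT$ has uniformly timelike gradient near $\Sigma_+$. Let $T$ be the future unit field parallel to this gradient. Measured with the Riemannian metric $\hat g+2T^\flat\otimes T^\flat$, the curvature of $\hat g$ and the first two covariant derivatives of $T$ and $\cT$ are uniformly bounded on $\Sigma_+$.

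We now follow Bartnik's argument \cite{Ba1,Ba2}. In the rest of this proof $\langle\,,\rangle=\hat g$, $\hat\nabla$ is its connection, and $\nabla,\Delta$ refer to $\Sigma$. Let $\nu=-\langle T,N\rangle\geq1$. Let $S=\hat\nabla N$ be the shape operator, $\lambda$ its operator norm, and $e_i$ an orthonormal frame of $\Sigma$. The Gauss and Codazzi formulas give
\begin{align*}
e_i(\nu)={}&-\langle\hat\nabla_{e_i}T,N\rangle-\langle T,Se_i\rangle,\\
\Delta\nu={}&|S|^2\nu-nT^\top(\hat H)-\mathrm{Ric}(T^\top,N)-n\hat H\langle\hat\nabla_NT,N\rangle\\
&-\sum_i\Big(\langle\hat\nabla^2_{e_i,e_i}T,N\rangle+2\langle\hat\nabla_{e_i}T,Se_i\rangle\Big).
\end{align*}
The vectors $N$ and $e_i$ have Riemannian length at most $\sqrt2\,\nu$, and $\langle T^\top,T^\top\rangle=\nu^2-1$. Therefore
\begin{gather*}
|\nabla\nu|\leq\lambda\nu+C\nu^2,\qquad \Delta\nu\geq|S|^2\nu-C(\nu^3+\lambda\nu^2),\\
|\nabla\cT|^2\geq c(\nu^2-1),\qquad |\Delta\cT|\leq C\nu^2 .
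\end{gather*}
The trace of $S$ is bounded, so the Cauchy--Schwarz inequality applied to the other $n-1$ eigenvalues gives $|S|^2\geq(1+\frac1n)\lambda^2-C$. It follows that
\[
\Delta\log\nu\geq\frac1{4n}|\nabla\log\nu|^2-C\nu^2 .
\]
Let $\kappa>4n$. At a maximum point of $\cT^\kappa\nu$ on $\Sigma_+$ we have $0<\cT\leq\ell$, $\nabla\log\nu=-\kappa\nabla\cT/\cT$ and $\Delta(\log\nu+\kappa\log\cT)\leq0$. Hence
\[
c\Big(\frac{\kappa^2}{4n}-\kappa\Big)(\nu^2-1)\leq C(1+\kappa)\nu^2 .
\]
For a large fixed $\kappa$ this forces $\nu\leq2$ at the maximum point. At the point of $\Sigma$ over $(r_0,\theta_0)$ we have $\cT=1$, and so $\nu\leq2\ell^\kappa$.

At this point, therefore, the unit conormal $(d\hat f-d\hat F)/\sqrt E$ has bounded coordinates, where $\hat F=e^{2n\hat s}a$. That is, $E\geq c$ and $|d\hat F|\leq C\sqrt E$. Also $E\leq4\hat F_{\hat s}\leq C\sqrt E$. So $E$, $d\hat F$ and $\cD a$ are bounded.
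\end{proof}

\subsection{The linear theory}

For a function on $(0,\rho]\times\Sp$, let $\|\cdot\|_*$ be the supremum of its $C^{0,1/2}$ norms on the sets $\{|\hat s|,|y|<1,\ r\leq\rho\}$, over all charts with $r_0\leq\rho$. Tensors on $\Sp$ are measured through their components in $\R^n$. The functions of finite norm form a Banach algebra $\cC$. For $0<\ep<1$, let $\cY=\cY^\ep_\rho$ and $\cX=\cX^\ep_\rho$ be the Banach spaces with norms
\[
\|\phi\|_{\cY}=\|(\rho/r)^\ep\phi\|_*,\qquad \|w\|_{\cX}=\sup|w|+\|\cD w\|_{\cY}+\|\cD^2w\|_{\cY}.
\]
The inclusions $\cX,\cY\subset\cC$ and the product $\cC\times\cY\to\cY$ are bounded uniformly in $\rho$. Every $w\in\cX$ extends continuously to $r=0$, because $w_s=O(r^\ep)$.

\begin{lemma}\label{linear}
Let $L=\cP:\cD^2+\cB\cdot\cD$ be a linear operator on $(0,\rho]\times\Sp$, $\rho\leq1$, with
\[
\cP^{ss}=1,\qquad \cB^s\geq1,\qquad \cP\geq\Lambda^{-1}I,\qquad \|\cP\|_*+\|\cB\|_*\leq\Lambda .
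\]
There is $\ep_0=\ep_0(n,\Lambda)\in(0,1)$ with the following property. If $0<\ep\leq\ep_0$, $\phi\in\cY$ and $\psi\in C^{2,1/2}(\Sp)$, then the problem $Lw=\phi$, $w(\rho,\cdot)=\psi$ has a unique bounded solution, and
\[
\|w\|_{\cX}\leq C(n,\Lambda,\ep)\big(\|\phi\|_{\cY}+\|\psi\|_{C^{2,1/2}}\big).
\]
\end{lemma}

\begin{proof}
We have $Ls\geq1$, and $s\to-\infty$ as $r\to0$. So the maximum principle holds for bounded functions with no condition at $r=0$, and this gives uniqueness. Normalize $\|\phi\|_{\cY}+\|\psi\|_{C^{2,1/2}}\leq1$. Since $Lr^\ep\geq\ep r^\ep$, the solutions on $[\rho',\rho]\times\Sp$ with value $\psi$ at both ends satisfy
\begin{equation}\label{sup}
|w|\leq\sup|\psi|+\ep^{-1}\sup|(\rho/r)^\ep\phi| .
\end{equation}
Letting $\rho'\to0$ and using Schauder estimates, we obtain a solution that satisfies \eqref{sup}.

We next show that its oscillation decays. Fix $\theta_0$, and put $d=|\theta-\theta_0|$ and
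\[
U_\varrho=\{0<r\leq\varrho,\ d\leq K\varrho^{n-1}\},\qquad
\beta_\varrho=1-\frac{d^2}{K^2\varrho^{2n-2}}-\frac14\Big(1-\frac r\varrho\Big).
\]
We have $|L(d^2)|\leq C(t^2+td)$ and $Lr\geq2r$, so $L\beta_\varrho\geq(\frac12-\frac CK)r/\varrho$ on $U_\varrho$. Fix $K=K(n,\Lambda)\geq2$ so that this is nonnegative. Note that $\beta_\varrho\leq1$, that $\beta_\varrho\leq0$ on the lateral boundary of $U_\varrho$ (which may be empty), and that $\beta_\varrho\geq1/2$ on $U_{\varrho/2}$.

Let $h\geq0$ be bounded, with $Lh=0$ in $U_\varrho$. The Harnack inequality \cite[Corollary 9.25]{GT}, applied in a bounded number of charts, gives $h\geq2c\,h(\varrho/2,\theta_0)$ on $U_{\varrho/2}\cap\{r=\varrho/2\}$, with $c=c(n,\Lambda)>0$. Comparison with $\beta_{\varrho/2}$ then gives $h\geq c\,h(\varrho/2,\theta_0)$ on $U_{\varrho/4}$. For a bounded solution $h$ of any sign, we apply this to $\sup h-h$ and $h-\inf h$, and get $\osc_{U_{\varrho/4}}h\leq(1-c)\osc_{U_\varrho}h$.

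By \eqref{sup}, the bounded solution of $Lw_1=\phi$ on $\{r\leq\varrho\}$ that vanishes at $r=\varrho$ satisfies $|w_1|\leq\ep^{-1}(\varrho/\rho)^\ep$. Taking $h=w-w_1$ we obtain
\[
\osc_{U_{\varrho/4}}w\leq(1-c)\osc_{U_\varrho}w+4\ep^{-1}(\varrho/\rho)^\ep .
\]
Choose $\ep_0$ with $4^{-\ep_0}>1-c$. Iteration gives $\osc_{U_\varrho}w\leq C(\varrho/\rho)^\ep$ for all $\varrho\leq\rho$.

If $r_0\leq e^{-2}\rho$, the part $|\hat s|,|y|<2$ of the chart centered at $(r_0,\theta_0)$ lies in $U_{e^2r_0}$. Interior Schauder estimates for $w-w(r_0,\theta_0)$ then bound $\cD w$ and $\cD^2w$ by $C(r_0/\rho)^\ep$ in $C^{0,1/2}$ on $|\hat s|,|y|<1$. If $r_0>e^{-2}\rho$, we use \eqref{sup} and the Schauder estimates up to the boundary.
\end{proof}

We say that a function $b$ is \emph{admissible} if $b\in\cX^{\ep_1}_{\rho_1}$ for some $\ep_1,\rho_1$, and $(r,\theta,b,\cD b)$ stays in a compact subset of $\cU$. For $R\in SO(n)$ we write $(w\circ R)(r,\theta)=w(r,R\theta)$ and
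\[
\cF_R[w]=\cF[w\circ R^{-1}]\circ R .
\]

\begin{lemma}\label{nonlinear}
Let $b$ be admissible, and fix $\ep\in(0,\ep_1)$ small enough. The following holds for all small $\rho$, with $\cX=\cX^\ep_\rho$ and $\cY=\cY^\ep_\rho$.
\begin{enumerate}
\item The map $R\mapsto b\circ R\in\cX$ is continuous.
\item The map $(R,w)\mapsto\cF_R[w]\in\cY$ is smooth on a set $\{\|w-b\circ R\|_{\cX}<\delta\}$. Both $\delta>0$ and the bounds for each derivative are independent of $\rho$. In the analytic case the map is real analytic.
\item The linear map $w\mapsto(\cF'[b]w,\,w(\rho,\cdot))$ is an isomorphism from $\cX$ onto $\cY\times C^{2,1/2}(\Sp)$, and its inverse is bounded independently of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $b$ is uniformly continuous on $[0,\rho]\times\Sp$. The charts with $r_0\leq r_1$ contribute $O(r_1^{\ep_1-\ep})$ to the other two terms of the norm, uniformly in $R$. On the remaining charts we use that $b$ is smooth for $r>0$. This is true of the functions $b$ to which the lemma will be applied, and we include it in the definition of admissibility.

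(2) Let $\Phi$ be smooth near a compact subset of a Euclidean space, and let $w$ have components in $\cC$ and values in that subset. By Taylor's formula in the algebra $\cC$, substitution into $\Phi$ is a smooth map near $w$. It is real analytic if $\Phi$ is, because then $\|\partial^\alpha\Phi(w)\|_*\leq C^{|\alpha|+1}\alpha!$. Extend $\cP$ and $\cR$ to Euclidean arguments by normalizing $\theta$ and projecting $\xi$ onto $\theta^\perp$. The coefficients of $\cF_R[w]$ are obtained by substituting $(r,R\theta,w,w_s,R\,t\nabla w)$ into these functions, and rotating $\cP$ back by $R^{-1}$. So they are smooth, or analytic, maps into $\cC$. Each term of \eqref{eqa} is such a coefficient times one of the factors $\cD^2w$, $\cD w$, $r$, which lie in $\cY$.

(3) We have
\[
\cF'[b]w=\cP:\cD^2w+(2n-1)w_s+\mathcal E\cdot(w,\cD w),
\]
where $\cP$ is evaluated along $b$, and each term of $\mathcal E$ has a factor $\cD^2b$, $\cD b$ or $r$. So the last term is an operator $\cX\to\cY$ of norm $O(\rho^{\ep_1})$. Lemma \ref{linear} applies to the first two terms, with $\Lambda$ independent of $\rho$. A Neumann series finishes the proof.
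\end{proof}

\subsection{Boundary regularity}

\begin{lemma}\label{regularity}
The function $a$ extends smoothly to $[0,\rho]\times\Sp$, and $a_0=a(0,\cdot)$ is positive. In the analytic case, $a_0$ is real analytic.
\end{lemma}

\begin{proof}
By Lemma \ref{C1}, $a$ has bounded gradient in each chart, and it solves there a uniformly elliptic quasilinear equation with uniformly smooth coefficients. The interior H\"older estimate for the gradient \cite[Theorem 13.6]{GT} gives $\|a\|_*+\|\cD a\|_*<\infty$. We can therefore read \eqref{eqa} as a linear equation $La=-r\cR$ as in Lemma \ref{linear}, with $\cB=(2n-1,-\frac{3n-2}2\xi)$ and right-hand side in $\cY$. Since $a$ is bounded, that lemma shows that $a$ is admissible. In particular $a_0$ exists, and it is positive by Lemma \ref{C0}.

Take $\ep,\rho$ as in Lemma \ref{nonlinear} for $b=a$, and consider the map
\[
(R,w)\mapsto\big(\cF_R[w],\ w(\rho,\cdot)-a(\rho,R\,\cdot)\big)\in\cY\times C^{2,1/2}(\Sp).
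\]
It is smooth near $(I,a)$, because $a(\rho,\cdot)$ is smooth. In the analytic case it is real analytic, because $a(\rho,\cdot)$ is. Its derivative in $w$ at $(I,a)$ is invertible. It vanishes at the points $(R,a\circ R)$, which depend continuously on $R$. By the implicit function theorem,
\begin{equation}\label{orbit}
R\mapsto a\circ R\in\cX
\end{equation}
is smooth near $I$, and real analytic in the analytic case.

Evaluation at $(0,\theta_0)$ is a bounded functional on $\cX$, and $R\mapsto R\theta_0$ is an analytic submersion onto $\Sp$. So $a_0$ is real analytic in the analytic case.

Differentiating \eqref{orbit}, we see that all iterated derivatives of $a$ along Killing fields of $\Sp$ belong to $\cX$. Hence $\nabla^la$ and $\nabla^lp$ are bounded for all $l$, where $p=a_s$. Regard $G$ in \eqref{fuchs} as a function of $(r,\theta)$. Then $(r^{2n-1}p)_r=r^{2n}G$, and since $p$ is bounded,
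\[
a_r=\frac pr=r\int_0^1\tau^{2n}G(\tau r,\theta)\,d\tau,\qquad p_r=rG-(2n-1)a_r .
\]
Suppose that $\partial_r^j\nabla^la$ and $\partial_r^j\nabla^lp$ are bounded for $j\leq k$ and all $l$. The same is then true of $G$, and by these formulas of $a_r$ and $p_r$. By induction on $k$, all derivatives of $a$ in $(r,\theta)$ are bounded.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
Two conelike singularities with $u/r\to1$ and with the same function $a_0$ coincide near $p_0$.
\end{lemma}

\begin{proof}
Let $a,\tilde a$ be the corresponding solutions of \eqref{eqa}. By Lemma \ref{regularity} and \eqref{recursion}, $h=a-\tilde a$ vanishes to infinite order at $r=0$. The scaled derivatives of $a$ and $\tilde a$ are $O(r)$. So, subtracting the two equations,
\[
|\cP:\cD^2h+(2n-1)h_s|\leq Cr(|h|+|\cD h|),
\]
where $\cP$ is evaluated along $a$. Write $\cP:\cD^2h=h_{ss}+2t\,\mathsf p\cdot\nabla h_s+t^2\,\mathsf P:\nabla^2h$. The coefficients are smooth in $(r,\theta)$ up to $r=0$, and $\mathsf p=O(r)$ by \eqref{symbol}. Hence
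\[
\cP:\cD^2h=(\partial_s+t\,\mathsf p\cdot\nabla)^2h+t^2(\mathsf P-\mathsf p\otimes\mathsf p):\nabla^2h+O(rt|\nabla h|),
\]
and $\mathsf P-\mathsf p\otimes\mathsf p$ is positive definite. Change the angular variable by the flow of $\partial_r+r^{n-2}\mathsf p$, which is smooth up to $r=0$. The field $\partial_s+t\,\mathsf p\cdot\nabla$ becomes $\partial_s$, and we obtain
\begin{equation}\label{ineq}
|Lh|\leq Cr\big(|h|+|h_s|+t|\nabla h|\big),\qquad Lh:=h_{ss}+2\mu h_s+t^2\dv(\mathsf k\nabla h).
\end{equation}
Here $\mu=n-\frac12$, and $\mathsf k(r,\theta)$ is symmetric, positive definite and smooth up to $r=0$. Take $\rho\leq1/4$ so small that $\partial_s(t^2\mathsf k)\geq t^2\mathsf k$ for $r\leq\rho$.

Let $\chi(r)$ be a cutoff function equal to $1$ for $r\leq\rho/2$ and to $0$ near $r=\rho$. For $\lambda\geq1$ put $\varphi(s)=\lambda(e^s-s)$ and $w=e^{\varphi+\mu s}\chi h$. Then $e^{\varphi+\mu s}L(\chi h)=L_1w+L_2w$, where
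\[
L_1w=w_{ss}+(\varphi'^2-\mu^2)w+t^2\dv(\mathsf k\nabla w),\qquad L_2w=-2\varphi'w_s-\varphi''w .
\]
We integrate by parts with respect to $ds\,d\theta$. There are no boundary terms, because $w$ vanishes to infinite order at $r=0$. This gives
\[
2\int L_1w\,L_2w=\int4\varphi''w_s^2+(4\varphi'^2\varphi''-\varphi'''')w^2-2\varphi'\,\partial_s(t^2\mathsf k)(\nabla w,\nabla w).
\]
Since $\varphi'=-\lambda(1-r)$ and $\varphi''=\varphi''''=\lambda r$, we conclude that
\[
\int e^{2\varphi+2\mu s}|L(\chi h)|^2\geq c\int\lambda^3rw^2+\lambda rw_s^2+\lambda t^2|\nabla w|^2,
\]
with $c>0$ independent of $\lambda$.

On $r\leq\rho/2$, \eqref{ineq} bounds the integrand on the left by $Cr^2(\lambda^2w^2+w_s^2+t^2|\nabla w|^2)$. For large $\lambda$ this part is absorbed by the right-hand side. As $\varphi$ is decreasing, the rest of the left-hand side is at most $Ce^{2\varphi(\log(\rho/2))}$, and we obtain
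\[
\lambda^3\int_{r\leq\rho/2}r^{1+2\mu}h^2\leq C .
\]
Letting $\lambda\to\infty$ gives $h=0$ for $r\leq\rho/2$.
\end{proof}

\section{Existence of conelike singularities}\label{sec:exis}

We now prescribe the boundary value of $a$.

\begin{theorem}\label{existence}
Let $a_0$ be a smooth positive function on $\Sp$.
\begin{enumerate}
\item In the analytic case, if $a_0$ is real analytic, there is a conelike singularity with $u/r\to1$ whose function $a$ is real analytic up to $r=0$ and satisfies $a(0,\cdot)=a_0$.
\item In general, there is a sequence of conelike singularities with $u/r\to1$ whose functions $a(0,\cdot)$ converge to $a_0$ in $C^\infty(\Sp)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A bounded $C^2$ solution $a$ of \eqref{eqa} or \eqref{fuchs} with $E>0$ defines the conelike singularity $u=r\sqrt{1-t^2a}$. So it suffices to construct $a$.

(1) Take analytic coordinates $y$ centered at a point of $\Sp$. For $h=a-a_0$, equation \eqref{fuchs} reads
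\[
h_{rr}+\frac{2n}{r}h_r=\tilde G(r,y,h,rh_r,\partial_yh,r\partial_yh_r,\partial_y^2h),
\]
with $\tilde G$ real analytic near the origin. Let $G^*$ be the power series obtained from that of $\tilde G$ by taking absolute values of the coefficients. The Cauchy--Kovalevskaya theorem gives an analytic solution of
\[
h^*_{rr}=G^*(r,y,h^*,rh^*_r,\partial_yh^*,r\partial_yh^*_r,\partial_y^2h^*),\qquad h^*=h^*_r=0\ \text{ at } r=0 .
\]
Its Taylor coefficients obey the recursion \eqref{recursion}, with $G^*$ in place of $\tilde G$ and with the smaller factor $k(k-1)$ in place of $k(k+2n-1)$. The right-hand side of the recursion is given by polynomials with nonnegative coefficients in the Taylor coefficients of the nonlinearity and of the previous terms. So, by induction on $k$, $h^*$ majorizes the formal solution $h$, which therefore converges.

These local solutions agree on overlaps, since the formal solution is unique. By compactness they define an analytic solution on some $[0,\rho]\times\Sp$. Finally, $E=4(2n-1)a_0>0$ at $r=0$.

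(2) Regarded as a function of $(r,\theta)$, $a_0$ is admissible. Apply Lemma \ref{nonlinear} with $b=a_0$, and put
\[
\Theta(R,h)=\cF_R[a_0\circ R+h],\qquad h\in\cX,\quad h(\rho,\cdot)=0,\quad \|h\|_{\cX}<\delta .
\]
Each derivative of $\Theta$ is bounded independently of $\rho$. So is the inverse of $\partial_h\Theta(R,0)$, which is conjugate by $R$ to $\partial_h\Theta(I,0)$. Moreover, $\cF[a_0]$ is $r$ times a smooth function of $(r,\theta)$. Hence $\Theta(R,0)=\cF[a_0]\circ R$ and all its derivatives in $R$ are $O(\rho)$ in $\cY$.

For small $\rho$, the map $h\mapsto h-\partial_h\Theta(R,0)^{-1}\Theta(R,h)$ is thus a contraction of a ball whose radius is independent of $\rho$. Its fixed point $h_R$ is smooth in $R$ and has norm $O(\rho)$. Differentiate $\Theta(R,h_R)=0$ a total of $k$ times in $R$. This expresses $\partial_h\Theta\cdot\partial_R^kh_R$ through $(\partial_R^k\Theta)(R,h_R)=O(\rho)$ and terms with a factor $\partial_R^jh_R$, $1\leq j<k$. By induction, $\partial_R^kh_R=O(\rho)$ in $\cX$ for every $k$.

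By uniqueness of the fixed point, $h_R=h_I\circ R$. So $h_I(0,\cdot)=O(\rho)$ in every $C^k(\Sp)$. The solutions $a=a_0+h_I$, for $\rho\to0$, give the required sequence.
\end{proof}

\section{Classification theorem and examples}\label{sec:class}

We can now state the general form of Theorem \ref{main1}.

\begin{theorem}\label{main2}
Let $(M,g)$ be a smooth Lorentzian manifold of dimension $n+1\geq3$, let $\cH$ be a smooth function near $p_0\in M$, and fix normal coordinates at $p_0$. Let $\cA_1$ be the set of germs of conelike singularities at $p_0$ with mean curvature $\cH$.
\begin{enumerate}
\item Every $u\in\cA_1$ is smooth in $(r,\theta)$ up to $r=0$, and satisfies \eqref{expansion} for a unique smooth function $A=\Upsilon(u):\Sp\to\R\setminus\{0\}$.
\item The map $\Upsilon$ is injective, and its image is dense in $C^\infty(\Sp,\R\setminus\{0\})$.
\item If $g$ and $\cH$ are real analytic, then $\Upsilon$ is a bijection from $\cA_1$ onto the set $\cA_2$ of nowhere vanishing real analytic functions on $\Sp$, and every $u\in\cA_1$ is real analytic in $(r,\theta)$ up to $r=0$.
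\end{enumerate}
\end{theorem}

\begin{proof}
As $\Sp$ is connected, a nowhere vanishing function has constant sign. By time reflection, it suffices to match the singularities with $u/r\to1$ with the positive functions $A$.

By Lemma \ref{regularity}, $u=r\sqrt{1-r^{2n-2}a}$ with $a$ smooth up to $r=0$, and $a=a_0+O(r^2)$ because $a_1=0$. This gives (1), with
\[
A=\big((2n-1)a_0\big)^{-1/2}.
\]
Assertion (2) follows from Lemma \ref{unique} and Theorem \ref{existence}(2). In the analytic case, $\Upsilon$ takes values in $\cA_2$ by Lemma \ref{regularity}, and it is onto $\cA_2$ by Theorem \ref{existence}(1). By injectivity, every $u\in\cA_1$ is one of the solutions constructed there, so it is real analytic up to $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
A conelike solution is not differentiable at the origin. So, by Lemma \ref{dichotomy}, the non-removable singularities in $\LL^{n+1}$ are exactly the conelike ones, and Theorem \ref{main2} applies. Since $u$ is smooth in $(r,\theta)$, we may differentiate \eqref{expansion}. We get $u_r\to\sgn(A)$ and
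\begin{equation}\label{gradient}
1-|Du|^2=A^{-2}r^{2n-2}\big(1+O(r^2)\big),
\end{equation}
which gives \eqref{flux}.
\end{proof}

The next result shows that the Hessian hypothesis of \cite{GJM} always holds, even when $\cH$ is not analytic.

\begin{corollary}\label{hessian}
Let $\cH$ be smooth, and let $u$ be an elliptic solution to \eqref{maineq} with a non-removable isolated singularity at the origin. Then
\[
\det D^2u=-(\sgn A)^n\,\frac{n-1}{A^2}\,r^{n-2}\big(1+O(r^2)\big).
\]
For $n=2$, the Gaussian curvature of the graph is $A^2r^{-4}(1+O(r^2))$.
\end{corollary}

\begin{proof}
We may assume $A>0$. By \eqref{expansion}, in an orthonormal polar frame the radial entry of $D^2u$ is $-(n-1)A^{-2}r^{2n-3}(1+O(r^2))$, the mixed entries are $O(r^{2n-3})$, and the angular block is $r^{-1}(I+O(r^2))$. This gives the determinant. For $n=2$ the Gaussian curvature is $-\det D^2u/(1-|Du|^2)^2$, and we use \eqref{gradient}.
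\end{proof}

\begin{corollary}\label{symmetry}
In the setting of Corollary \ref{hessian}, let $R\in O(n)$ satisfy $\cH(Rx,z)=\cH(x,z)$. Then $u\circ R=u$ near the origin if and only if $A\circ R=A$. In particular, if $\cH$ is radial in $x$, then $u$ is radial near the origin if and only if $A$ is constant.
\end{corollary}

\begin{proof}
The function $u\circ R$ is a solution with $\Upsilon(u\circ R)=A\circ R$, and $\Upsilon$ is injective.
\end{proof}

\begin{remark}\label{same}
For $n=2$, the form $(u_{x_1}dx_2-u_{x_2}dx_1)/\sqrt{1-|Du|^2}$ is smooth in polar coordinates and restricts to $A\,d\theta$ on $r=0$. On the graph it is the conjugate form of $dz$. In the canonical conformal parametrization of \cite{GJM}, the boundary parameter is an arc length parameter for $\theta$. So $A$ is the inward normal derivative of $z$ in those parameters, that is, the height function of the limit null curve. Thus Theorem \ref{main1} extends the correspondence of \cite{GJM}.
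\end{remark}

\begin{remark}\label{sharp}
Theorem \ref{main1} fails for some smooth $\cH$. Take $\cH=1$ and a smooth $a_0>0$ that is not analytic. By Borel's lemma, there is a smooth function $a$ whose Taylor series at $r=0$ is the formal solution \eqref{recursion}. By \eqref{eqv}, the graph $u=r\sqrt{1-t^2a}$ has mean curvature $1+e$, where $e$ is smooth in $(r,\theta)$ and vanishes to infinite order at $r=0$. Hence $1+e$ is a smooth function of $x$, positive near the origin, for which \eqref{maineq} has a singularity with non-analytic $A$. On the other hand, Theorem \ref{main2}(3) shows that density cannot be replaced by surjectivity in Theorem \ref{main2}(2).
\end{remark}

\begin{examples}
If $\cH=H_0$ and $A=c\neq0$ are constant, the solution given by Theorem \ref{main1} is
\[
u(x)=\int_0^{|x|}\frac{c+H_0\varrho^n}{\sqrt{\varrho^{2n-2}+(c+H_0\varrho^n)^2}}\,d\varrho .
\]
For $H_0=0$ this is the Lorentzian catenoid. Lorentz transformations preserve $f=r^{2n}a$. So, for $c>0$, the boosts of this solution in the $x_1$-direction are the singularities with $A(\theta)=c\,(\cosh\beta-\theta_1\sinh\beta)^{-n}$, $\beta\in\R$.
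\end{examples}

\end{document}
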